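\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\renewcommand{\arraystretch}{1.3}

\begin{document}
\title{Permutation orbifolds of Virasoro minimal models and $W$-algebras of exceptional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Milas, Penn and Sadowski: the simple affine $W$-algebra attached to the nilpotent orbit $E_8(a_7)$ at level $-\frac{126}{5}$ is the fifth tensor power of the $(2,5)$ Virasoro minimal model, and its $S_5$-orbifold is the simple subregular $W$-algebra of $\mathfrak e_8$ at level $-\frac{144}{5}$.

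The same argument gives such a pair of isomorphisms for $\g_2$, $\mathfrak f_4$ and $\mathfrak e_7$, and a second pair for $\mathfrak e_8$ which involves the $(2,7)$ minimal model. In each case the orbifold is a rational and lisse $W$-algebra at a non-admissible level. No computer calculation is used.
\end{abstract}

\maketitle

\section{Introduction}

The representation theory of permutation orbifolds is by now well developed \cite{BDM,DRX}, and their rationality has recently been established beyond solvable groups \cite{CM,GS,Mc,R}. Much less is known about their structure, and in particular about when they coincide with vertex algebras of a different origin. Milas, Penn and Sadowski \cite{MPS1,MPS2} found several coincidences with affine $W$-algebras by constructing strong generators and comparing operator product expansions (OPEs).

We use their notation. Let $\V_c$ be the universal Virasoro vertex algebra of central charge $c$ and $\LL_c$ its simple quotient. The minimal models that occur here have $c_{2,5}=-\frac{22}{5}$ and $c_{2,7}=-\frac{68}{7}$. Let $W^k(\g,f)$ be the universal affine $W$-algebra and $W_k(\g,f)$ its simple quotient. It is proved in \cite{MPS2}, with the help of OPEs from \cite{F}, that
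$$W_{-\frac{16}{5}}(\g_2,f_{sub})\cong \LL_{-22/5}^{\otimes 3},\qquad W_{-\frac{18}{5}}(\g_2,f_{prin})\cong(\LL_{-22/5}^{\otimes 3})^{S_3}.$$
Here $S_3$ is the component group $A(f)$ of the subregular orbit. That paper ends with the conjecture that a similar pair of isomorphisms exists for $\mathfrak e_8$, with the orbit $E_8(a_7)$ and its component group $S_5$. An example of type $\mathfrak f_4$ had been suggested in \cite{MPS1}. A comparison of OPEs is not practical for $\mathfrak e_8$: one of the two $W$-algebras has forty generators, and the other has generators up to weight $24$.

In this paper we prove the conjecture. It is row (c) of the following table, all of whose rows we treat together. Row (a) is the result of \cite{MPS2}. As far as we know, rows (d) and (e) had not been predicted.
\begin{equation}\label{table}
\begin{array}{c|c|cc|cc|cc}
 &\g & f & k & f' & k' & c & n\\ \hline
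(a)&\g_2 & G_2(a_1) & -\frac{16}{5} & G_2 & -\frac{18}{5} & -\frac{22}{5} & 3\\
(b)&\mathfrak f_4 & F_4(a_3) & -\frac{36}{5} & F_4 & -\frac{42}{5} & -\frac{22}{5} & 4\\
(c)&\mathfrak e_8 & E_8(a_7) & -\frac{126}{5} & E_8(a_1) & -\frac{144}{5} & -\frac{22}{5} & 5\\
(d)&\mathfrak e_7 & E_7(a_5) & -\frac{76}{5} & E_7(a_1) & -\frac{84}{5} & -\frac{22}{5} & 3\\
(e)&\mathfrak e_8 & E_8(a_6) & -\frac{190}{7} & E_8(a_2) & -\frac{200}{7} & -\frac{68}{7} & 3
\end{array}
\end{equation}
Orbits carry their Bala--Carter labels, so $f'$ is principal in (a), (b) and subregular in (c), (d). In every row $A(f)\cong S_n$ \cite{Coll}.

Section 2 contains the notation and a criterion for recognizing $\LL_c^{\otimes n}$. In Section 3 we prove two auxiliary statements on the simplicity of quantum Hamiltonian reductions. In Section 4 we compute a few terms of a character and obtain the first half of the conjecture.

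\begin{thm}\label{main1}
In every row of \eqref{table} we have $W_k(\g,f)\cong\LL_c^{\otimes n}$, and $A(f)$ acts as the full group of permutations of the tensor factors.
\end{thm}

Section 5 contains the second half, which is our main result.

\begin{thm}\label{main2}
In every row of \eqref{table} we have $W_{k'}(\g,f')\cong(\LL_c^{\otimes n})^{S_n}$. In particular,
$$W_{-\frac{126}{5}}(\mathfrak e_8,E_8(a_7))^{S_5}\cong(\LL_{-22/5}^{\otimes 5})^{S_5}\cong W_{-\frac{144}{5}}(\mathfrak e_8,f_{sub}).$$
\end{thm}

The symmetric group has a different origin in the two theorems. In Theorem \ref{main2} it comes from the level. We show that one module of the simple affine vertex algebra $L_{k'}(\g)$ generates a tensor category equivalent to ${\rm Rep}\,S_n$. Thus $L_{k'}(\g)$ is itself the $S_n$-orbifold of a larger vertex algebra, and the reduction of that algebra turns out to be $\LL_c^{\otimes n}$. This step uses the tensor structure on $C_1$-cofinite modules from Huang's preprint \cite{H}.

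\begin{cor}\label{maincor}
The algebras $W_{k'}(\g,f')$ in rows (a)--(e) are rational and lisse, and have $24$, $74$, $184$, $24$ and $49$ irreducible modules, respectively. The orbifold $(\LL_{-22/5}^{\otimes 4})^{S_4}$ is strongly generated by fields of weights $2,6,8,12$, and $(\LL_{-22/5}^{\otimes 5})^{S_5}$ by fields of weights $2,6,8,10,12,14,15,18,20,24$.
\end{cor}

None of the levels $k'$ is admissible, nor is $k$ in rows (c)--(e). They therefore lie outside the results on rationality and collapsing levels in \cite{AE,AEM}. For other rational $W$-algebras at non-admissible levels see \cite{ACK}, and for general predictions see \cite{SYZ,X}. A known example of a simple affine vertex algebra that is an orbifold is $L_{-2}(\g_2)$; see \cite{ADFLM}.

\section{Setup and preliminary results}

\subsection{Quantum Hamiltonian reduction}
Let $\g$ be a simple Lie algebra with adjoint group $G$, root system $R$ and Weyl group $\mathsf W$. Long roots have norm $2$, and the fundamental weights $\varpi_i$ are numbered as in Bourbaki. Put $\kappa=k+h^\vee$. For dominant $\lambda$, let $E_\lambda$ be the irreducible $\g$-module, $V(\lambda)$ the Weyl module of level $k$, and $L(\lambda)$ its irreducible quotient. Their lowest conformal weight is $\Delta_\lambda=(\lambda|\lambda+2\rho)/2\kappa$. We write $V^k=V(0)$ and $L_k=L(0)$. For any integral weight $\lambda$, let $\chi_\lambda$ be given by Weyl's character formula.

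Throughout, $f$ is a distinguished nilpotent element and $\{e,2x,f\}$ is an $\mathfrak{sl}_2$-triple with $x$ dominant. Let $\g=\bigoplus_{j\in\ZZ}\g_j$ be the grading by ${\rm ad}\,x$, let $R_j$ be the set of roots of $\g_j$, and put $d_j=\dim\g_j$. Then $d_0=d_1$. The centralizer of the triple in $G$ is the finite group $A(f)$.

Let $H=H_f$ be the reduction functor of \cite{KRW,KW}. We use two results of Arakawa \cite[Section 4]{Ar}, valid at every level.
\begin{itemize}
\item[(H1)] For graded $G[[t]]$-integrable modules the BRST cohomology vanishes outside degree $0$. Hence $H$ is exact on them.
\item[(H2)] If such a module $P$ is finitely generated, then $H(P)/C_2H(P)$ is the restriction of the $\CC[\g^*]$-module $P/C_2P$ to the Slodowy slice at $f$.
\end{itemize}
By \cite{KW}, the algebra $W^k=H(V^k)$ is freely generated by $d_{s-1}-d_s$ fields of each weight $s\ge2$. Moreover
\begin{equation}\label{weyl}
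\ch W^k=\prod_{s\ge2}(1-q^s)^{d_s-d_0},\qquad \ch H(V(\lambda))=q^{\Delta_\lambda}\chi_\lambda(q^{-x})\ch W^k .
\end{equation}
The central charge is $d_0-\frac{12}{\kappa}|\rho-\kappa x|^2$. It equals $nc$ for all ten $W$-algebras in \eqref{table}. The lowest weight of $H(V(\lambda))$ is $h_\lambda=\Delta_\lambda-\lambda(x)$, and
\begin{equation}\label{add}
h_{\lambda+\mu}=h_\lambda+h_\mu+(\lambda|\mu)/\kappa .
\end{equation}

\begin{lem}\label{char}
Let $\kappa\ge0$, and let $M$ be a graded subquotient of $V^k$ with $\ch M=\ch V^k\cdot\sum c_{\lambda,m}\chi_\lambda q^m$. Then $\ch H(M)=\ch W^k\cdot\sum c_{\lambda,m}\chi_\lambda(q^{-x})q^m$.
\end{lem}

\begin{proof}
Consider all $\ZZ_{\ge0}$-graded modules with finite-dimensional pieces on which the zero mode of the unnormalized Sugawara field acts as $2\kappa$ times the degree. A highest weight subquotient with top $E_\lambda$ in degree $m$ satisfies $2\kappa m=(\lambda|\lambda+2\rho)$. Only finitely many such pairs have $m-\lambda(x)<N$. So both sides are $O(q^N)$ if $M$ starts in a sufficiently high degree. Both sides are additive, and they agree on Weyl modules. Descending induction on the lowest degree proves equality modulo $q^N$.
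\end{proof}

Let $\mathcal J^1\supset\mathcal J^2\supset\cdots$ be the Jantzen filtration of $V^k$, so that $L_k=V^k/\mathcal J^1$. It is zero unless $\kappa\in\mathbb Q_{\ge0}$. The vacuum determinant formula of Gorelik and Kac \cite{GK}, combined with Lemma \ref{char}, gives
\begin{equation}\label{jantzen}
\sum_{i\ge1}\ch H(\mathcal J^i)=J_\kappa(q)\ch W^k,\qquad
J_\kappa(q)=\sum_{\alpha,m,l}\chi_{-l\alpha}(q^{-x})\,q^{ml}+\delta_{\kappa,0}\,{\rm rk}\,\g\sum_{m,l\ge1}q^{ml}.
\end{equation}
The first sum in $J_\kappa$ runs over $\alpha\in R$ and $m,l\ge1$ with $l=(\rho|\alpha^\vee)+r_\alpha m\kappa$, where $r_\alpha=2/(\alpha|\alpha)$. To evaluate it we use the following restatement of the regularity of $\rho+l\beta$. If $\g$ is simply laced and $\beta$ is a positive root, then
\begin{equation}\label{regular}
\chi_{l\beta}\neq0\iff\text{no root $\beta'$ of height ${\rm ht}\,\beta+l$ has }(\beta|\beta')=1 .
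\end{equation}

\subsection{Recognizing tensor powers}
The link between commutative associative algebras and commuting Virasoro fields goes back to \cite{La}.

\begin{lem}\label{recog}
Let $c=c_{2,u}$ with $u\ge5$ odd. Let $U=\bigoplus_{j\ge0}U_j$ be a simple vertex operator algebra of central charge $nc$ with $U_0=\CC\vac$, $U_1=0$ and $\dim U_2=\dim U_3=n$. Suppose that a finite group $\Gamma$ acts on $U$ with $U_2^\Gamma=\CC\omega$.

Then there is a conformal homomorphism $\iota:\V_c^{\otimes n}\to U$, injective in weights $<u-1$, and $\Gamma$ permutes the $n$ Virasoro vectors transitively. If $\iota$ is not injective in weight $u-1$, it induces an isomorphism $\LL_c^{\otimes n}\cong U$.
\end{lem}

\begin{proof}
The product $ab=\frac12a_{(1)}b$ on $U_2$ is commutative with unit $\omega$. The form $(a,b)\vac=a_{(3)}b$ is invariant, and it is nondegenerate because $U$ is simple. Since $\partial$ is injective on $U_2$, we have $U_3=\partial U_2$. Applying $L(1)$ then gives $a_{(0)}b=\partial(ab)$. Hence
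$$[a_{(1)},b_{(1)}]=(\partial(ab))_{(2)}+2(ab)_{(1)}=0,$$
and $U_2$ is associative.

The trace of multiplication by $a$ is a $\Gamma$-invariant functional, so it is a nonzero multiple of $(\omega,a)$. The trace form is therefore nondegenerate, and $U_2\cong\CC^n$. The primitive idempotents are commuting Virasoro vectors. They are permuted transitively by $\Gamma$, so each has central charge $c$. This defines $\iota$.

The maximal ideal of $\V_c^{\otimes n}$ starts in weight $u-1$, where it is spanned by the singular vectors of the $n$ factors. Suppose that $\ker\iota$ meets this space. The operators $L_i(0)$ of the factors show that it contains one of these vectors, and by transitivity it contains all of them. Then $U$ is a module for the rational algebra $\LL_c^{\otimes n}$. Every irreducible module of this algebra other than the vacuum module has negative lowest weight. As $U_0=\CC\vac$, we get $U=\LL_c^{\otimes n}$.
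\end{proof}

\section{Simplicity of the reductions}

To apply Lemma \ref{recog} we have to know that certain reductions are simple.

\subsection{The reduction of $L_k$}
The next statement is a case of a conjecture in \cite{KRW}. We need it at non-admissible levels, so we include a proof. As in the usual proof of the Kac determinant formula, we compare the degree of a determinant with the number of its known zeros.

\begin{prop}\label{simple}
If $\kappa>0$ and $H(L_k)\ne0$, then $H(L_k)=W_k(\g,f)$.
\end{prop}

Put $\ell(s)=q^s/(1-q^s)$ for $s\neq0$, so that $\ell(-s)=-1-\ell(s)$. Let $j_1,\dots,j_{d_0}$ be the spins of the $\mathfrak{sl}_2$-constituents of $\g$, and set
$$\Theta=\sum_i(2j_i+1)\sum_{s>j_i}\ell(s).$$
Let $\pi$ be the product of the positive roots in $R_0$, let $\mathsf W_0$ be the Weyl group of $R_0$, and let $\nu_j$ be the sum of the roots in $R_j$.

\begin{lem}\label{identity}
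For $j>0$ we have $\sum_{\beta(x)>0}(\nu_j|\beta^\vee)\,s_\beta\pi=2jd_j\,\pi$.
\end{lem}

\begin{proof}
In this proof $\beta$ runs over the roots with $\beta(x)>0$. The left side is $\mathsf W_0$-skew and has the degree of $\pi$, so it equals $C\pi$ for a constant $C$. Similarly $\sum_\beta\nabla_\beta\pi=0$, where $\nabla_\beta=(1-s_\beta)/\beta$.

Let $P$ be the parabolic subgroup with Lie algebra $\g_{\ge0}$, and consider the proper map $Y=G\times_P\g_{>0}\to\g$. For $y\in\g_{>0}$ with component $y_1\in\g_1$, take the determinant of $({\rm ad}\,y_1)^{2j}:\g_{-j}\to\g_j$. This polynomial is nonzero at $e$. It is $P$-semi-invariant of weight $2\nu_j$, and it has degree $2jd_j$. It therefore defines a $G\times\CC^*$-stable divisor $Z\subset Y$.

The image of $Z$ is a union of nilpotent orbits, so its dimension is even. Since $\dim Z$ is odd, the push-forward of $[Z]$ vanishes. The localization formula for a maximal torus of $G\times\CC^*$ now gives
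$$\Av\Big(\frac{\nu_j-jd_j\hbar}{\prod_\beta\beta(\beta-\hbar)}\Big)=0,$$
where $\Av$ is the average over $\mathsf W$. Multiply by the product of all roots and take the coefficient of $\hbar$. Since $2\Av(p/\beta)=\Av(\nabla_\beta p)$, we obtain
$$2jd_j\Av(\pi^2)=\sum_\beta\Av\nabla_\beta(\pi^2\nu_j).$$
By the twisted Leibniz rule,
$$\nabla_\beta(\pi^2\nu_j)=\pi\nu_j\nabla_\beta\pi+s_\beta(\pi\nu_j\nabla_\beta\pi)+(\nu_j|\beta^\vee)\,\pi\,s_\beta\pi .$$
The first two terms vanish after averaging and summing over $\beta$. The third gives $C\Av(\pi^2)$, and $\Av(\pi^2)\neq0$.
\end{proof}

\begin{lem}\label{sum}
As the integer $K$ tends to $\infty$, the sum $\sum_{\kappa\le K}(J_\kappa(q)-J_\kappa(0))$ converges $q$-adically to $\Theta$.
\end{lem}

\begin{proof}
We work modulo $q^N$. A term of \eqref{jantzen} has order at least $l(m-\theta(x))$, where $\theta$ is the highest root. So only boundedly many $m$ matter, uniformly in $K$.

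Fix $m$ and a large $K$. We sum $\chi_{-l\alpha}(e^y)q^{ml}$ over $\alpha\in R$ and $1\le l\le(\rho|\alpha^\vee)+r_\alpha mK$. Weyl's formula and a geometric sum give
\begin{equation}\label{Tm}
\sum_{\beta\in R}\frac{z_\beta}{1-z_\beta}\Big(1-z_\beta^{\,r_\beta mK}\,\frac{D(y+\beta^\vee\log z_\beta)}{D(y)}\Big),\qquad z_\beta=q^me^{-\beta(y)},
\end{equation}
where $D$ is the Weyl denominator. As $x$ is conjugate to $-x$, we may put $y=x\log q+\epsilon$ and let $\epsilon\to0$.

First let $j\neq m$. The roots of a given length in $R_j$ contribute a $\mathsf W_0$-invariant function of $\epsilon$ with at most simple poles along $\pi=0$. Such a function is regular. Hence $R_j$ contributes $|R_j|\,\ell(m-j)$, together with terms $q^{sK}P(K)$ in which $s\neq0$ and $P\in\CC(q)[K]$.

For $\beta\in R_m$ we have $z_\beta=e^{-\beta(\epsilon)}$ and $y+\beta^\vee\log z_\beta=x\log q+s_\beta\epsilon$. Up to a factor independent of $\epsilon$,
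$$D(x\log q+\epsilon)=\pi(\epsilon)\big(1-\nu(\epsilon)+O(\epsilon^2)\big),\qquad \nu=\sum_{j>0}\big(\ell(j)+\tfrac12\big)\nu_j .$$
So $R_m$ contributes $-\sum_{\beta\in R_m}(\nu|\beta^\vee)s_\beta\pi/\pi$, plus a term independent of $q$.

We add up over $m$, include the last term of \eqref{jantzen}, and use Lemma \ref{identity}. Up to a term independent of $q$,
$$\sum_{\kappa\le K}J_\kappa(q)=\sum_jd_j\sum_{m\ge1,\,m\ne j}\ell(m-j)-\sum_{j>0}2jd_j\,\ell(j)+\sum_{s\neq0}q^{sK}P_s(K),$$
and the last sum is finite. The left side has no negative powers of $q$ for any $K$, so $P_s=0$ for $s<0$. The terms with $s>0$ tend to $0$.

Finally, consider the coefficient of $\ell(s)$, $s>0$, that a constituent of spin $j_i$ contributes to the first sum. It is $2j_i+1$ if $s>j_i$, and $(j_i+s)-(j_i-s)=2s$ if $s\le j_i$. The second sum cancels the latter terms, and $\Theta$ remains.
\end{proof}

For $a,b\in W^k$ let $B(a,b)$ be the coefficient of $\vac$ in $Y(a,1)b$. For a series $F$ let $[F]_{\le N}$ be the sum of its coefficients up to $q^N$.

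\begin{lem}\label{degree}
Treat $\kappa$ as a variable. The BRST cohomology of the vacuum module is a free $\CC[\kappa]$-module $W$ in degree $0$. The determinant $D_N$ of $B$ on $W_{\le N}$ is a nonzero polynomial of degree $[\Theta\ch W]_{\le N}$.
\end{lem}

\begin{proof}
By \cite{KW}, the cohomology is that of the subcomplex generated by the modified currents $J^v$, $v\in\g_{\le0}$, and the ghosts $\varphi^v$, $v\in\g_{<0}$. We put $\varphi^v=0$ for $v\in\g_0$. Filter this subcomplex by
$$\deg\kappa=2,\qquad \deg J^v=2j+1,\qquad\deg\varphi^v=2j-1\qquad(v\in\g_{-j}).$$
The formulas of \cite[Section 2]{KW} show that the differential and all products respect the filtration. In the associated graded algebra the currents of $\g_0$ generate a Heisenberg algebra with form $\kappa(\,|\,)$, and the other generators are central. There the differential is $d\varphi^v=0$, $dJ^v=\pm\varphi^{[f,v]}+\kappa\partial\varphi^v$.

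This differential is linear in the generators. It maps the $\CC[\kappa,\partial]$-span of the currents onto that of the ghosts, because ${\rm ad}f:\g_{\le0}\to\g_{<0}$ is onto. Its kernel is free on the elements
$$w^i=\sum_{s=0}^{j_i}(\mp\kappa\partial)^sJ^{v^i_s}.$$
Here $v^i_0$ is a lowest weight vector of the $i$-th constituent of $\g$, and $v^i_s$ lies in that constituent with $[f,v^i_s]=v^i_{s-1}$. So the cohomology of the graded complex lies in degree $0$ and is freely generated by the $w^i$. These lift to free generators of $W$, of weight $j_i+1$ and degree $2j_i+1$.

Choose the constituents so that the $v^i_{j_i}$ form an orthonormal basis of $\g_0$. The leading term of $B$ is then computed by Wick's theorem from
$$B(\partial^rw^i,\partial^sw^{i'})=\delta_{ii'}(-1)^{j_i+r}\kappa^{2j_i+1}(2j_i+r+s+1)!\,.$$
The Hankel matrices $((2j_i+r+s+1)!)_{r,s}$ are positive definite, so a triangular change of basis diagonalizes them. Thus the leading term is nondegenerate in weights $\le N$. Hence $\deg D_N$ is the sum of the degrees of the PBW monomials of weight $\le N$, which is $[\Theta\ch W]_{\le N}$.
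\end{proof}

\begin{proof}[Proof of Proposition \ref{simple}]
Fix any $\kappa_0\in\CC$, with local ring $\OO$ and $t=\kappa-\kappa_0$. The Shapovalov form embeds the vacuum module $V_\OO$ in its contragredient $V'_\OO$. The quotient is a torsion module, filtered by the $\mathcal J^i$. By (H1) and Lemma \ref{degree}, the module $M=H(V'_\OO)$ is torsion free, contains $W_\OO$, and satisfies $M/tM=H((V^k)')$. By \eqref{jantzen}, the lengths of the weight spaces of $M/W_\OO$ have generating function $J_{\kappa_0}\ch W$.

In particular $M_0=t^{-a}\OO\vac$, where $a=J_{\kappa_0}(0)$. Since $M$ is a $W_\OO$-module, it follows that $W_\OO\subset t^aM$ and $B(W_\OO,t^aM)\subset\OO$. Therefore
$${\rm ord}_{\kappa_0}D_N\ \ge\ {\rm length}\,(t^aM/W_\OO)_{\le N}=\big[(J_{\kappa_0}(q)-J_{\kappa_0}(0))\ch W\big]_{\le N}.$$
By Lemmas \ref{sum} and \ref{degree}, both sides have the same sum over all $\kappa_0$. So equality holds everywhere, and $B$ pairs $W_\OO$ and $t^aM$ perfectly in weights $\le N$.

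Now $H(L_k)$ is the image of $W_\OO$ in $M/tM$. If it is nonzero, then $a=0$. Every nonzero $b\in H(L_k)$ then has $B(w,b)\ne0$ for some $w$, so the ideal generated by $b$ contains $\vac$.
\end{proof}

\subsection{Galois extensions}
The last step of the next proof is the usual descent argument of Galois theory; compare \cite{DM}.

\begin{prop}\label{galois}
Let $\kappa>0$, and let $A\supset L_k$ be a vertex operator algebra which is a finite direct sum of modules $L(\lambda)$. Let a finite group $\Gamma$ act on $A$ with $A^\Gamma=L_k$, and assume that the tuples $(a_{(j)}gb)_{g\in\Gamma}$ span $A^{\oplus\Gamma}$. If $U=H(A)$ has $U_0=\CC\vac\neq0$, then $U$ is simple.
\end{prop}

\begin{proof}
We first show that the corresponding tuples span $U^{\oplus\Gamma}$. Let $v$ run over the currents and ghosts. Put $\chi(v)=(f|v)$ for a current and $\chi(v)=0$ for a ghost. For a module $P$ as in (H2), let $P_f$ be the quotient of its BRST complex by the images of the operators
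$$\tilde v_{-j}=v_{(-j)}-\delta_{j,1}\chi(v),\qquad j\ge1.$$
This is the fibre of $P/C_2P$ at $f$. By (H2), the map $H(P)\to P_f$ is onto, with kernel $C_1H(P)$.

The tuples span a graded $W^k$-submodule of $U^{\oplus\Gamma}$. If it is proper, the quotient has a nonzero $C_1$-quotient. So there is a nonzero homogeneous functional $\xi$ on $(A^{\oplus\Gamma})_f$ such that the Laurent polynomial
$$\psi(a,b)=\xi\big((Y(a,z)gb)_{g\in\Gamma}\big)$$
vanishes whenever $a$ and $b$ are cocycles. For arbitrary $a,b$ in the complex of $A$, the Jacobi identity expresses $\psi(\tilde v_{-j}a,b)$ as a linear combination of the $z^{-i-j}\psi(a,v_{(i)}b)$ with $i\ge0$. The same holds with the two arguments exchanged.

Let $\Psi$ be the $\CC[z^{-1}]$-span of all $\psi(a,b)$. Induction on the total PBW length shows that $\Psi$ is generated by the values of $\psi$ on the top spaces of the summands of $A$. So $\Psi$ is finitely generated. Modulo $z^{-1}\Psi$, the value $\psi(a,b)$ depends only on the images of $a,b$ in $A_f$, and these are represented by cocycles. Hence $\Psi=z^{-1}\Psi$, which forces $\Psi=0$. By the assumption on $A$ this gives $\xi=0$, a contradiction.

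Let $I$ be the maximal proper ideal of $U$. It is $\Gamma$-stable, and $I^\Gamma=0$ by Proposition \ref{simple}. For $w\in I$ and $b\in U$ we thus have $\sum_gY(gb,z)gw=0$. Weak associativity gives $\sum_gY(a_{(j)}gb,z)gw=0$ for all $a$ and $j$. Since the tuples span, $\sum_gY(b_g,z)gw=0$ for every $(b_g)\in U^{\oplus\Gamma}$. Taking $b_g=\delta_{g,1}\vac$ gives $w=0$.
\end{proof}

\section{The tensor powers $\LL_c^{\otimes n}$}

In this section $(\g,f,k)$ is taken from \eqref{table}, $c=c_{2,u}$, and $U=H(L_k)$. Recall that $\ch\LL_c=\prod(1-q^s)^{-1}$, the product over $s\not\equiv0,\pm1\pmod u$.

\subsection{Characters}
In rows (a) and (b) the level is boundary admissible, $\kappa=h^\vee/5$. The product formula of \cite{KW2} and Lemma \ref{char} give
$$\ch U=\ch W^k\cdot\prod_{m\ge1}\prod_{j}(1-q^{5m-j})^{d_j}.$$
Here $(d_0,d_1,\dots)$ is $(4,4,1)$ or $(12,12,6,2)$. In both rows this yields $\ch U=\ch\LL_c^{\otimes n}$.

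The data for the other rows are as follows.
$$\begin{array}{c|c|c|l|l}
&\kappa&x&d_0;\ d_2,\dots,d_{u-1}&h_{\varpi_1},h_{\varpi_2},\dots\\ \hline
(c)&\frac{24}{5}&\varpi_5&40;\ 30,20,10&2,3,\frac{53}{12},\frac{29}{4},5,\frac{15}{4},\frac52,\frac54\\
(d)&\frac{14}{5}&\varpi_4+\varpi_7&21;\ 15,11,6&\frac{10}{7},\frac{15}{8},\frac{20}{7},\frac{30}{7},\frac{181}{56},2,\frac{33}{56}\\
(e)&\frac{20}{7}&\varpi_4+\varpi_7&24;\ 21,20,15,12,9&\frac{14}{5},\frac{21}{5},\frac{63}{10},\frac{21}{2},8,\frac{11}{2},3,\frac32
\end{array}$$
By \eqref{add}, $h_\lambda>0$ for $\lambda\ne0$, so $U\neq0$. Moreover exactly two nonzero dominant weights $\lambda_1,\lambda_2$ of the root lattice have $h_\lambda$ integral and at most $u-1$. We list them with the series $p_\lambda=q^{\Delta_\lambda}\chi_\lambda(q^{-x})$ modulo $q^u$.
$$\begin{array}{c|ccl|cl}
&\lambda_1&\Delta_{\lambda_1}&p_{\lambda_1}&\lambda_2&p_{\lambda_2}\\ \hline
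(c)&\varpi_1&10&5q^2+20q^3+60q^4&\varpi_2&5q^3+40q^4\\
(d)&\varpi_6&10&3q^2+9q^3+27q^4&\varpi_2+\varpi_7&2q^3+15q^4\\
(e)&\varpi_7&21&q^3+6q^4+15q^5+36q^6&\varpi_1+\varpi_8&6q^5+21q^6
\end{array}$$

These coefficients are found as follows. The top $x$-eigenspace of $E_\lambda$ is the irreducible $\g_0$-module $E^0_\lambda$. The next one is $\g_{-1}\otimes E^0_\lambda$ modulo the $E^0_{\lambda-\alpha_i}$, for the simple roots $\alpha_i\in R_1$ orthogonal to $\lambda$. The remaining coefficients are obtained case by case.
\begin{itemize}
\item[(c)] The last coefficient counts the lattice vectors of norm $4$ and $x$-degree $6$. They form a single $\mathsf W_0$-orbit, of size $10\cdot6$.
\item[(d)] We have $\Lambda^2E_{\varpi_7}=E_{\varpi_6}\oplus\CC$, and the top eigenspaces of $E_{\varpi_7}$ have dimensions $1,3,6,9$.
\item[(e)] We have $\Lambda^2\g=E_{\varpi_7}\oplus\g$, and $(d_9,d_8,d_7,d_6)=(2,3,6,9)$.
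\end{itemize}

\begin{lem}\label{low}
In rows (c)--(e) there is an integer $b$ with $\ch U\equiv\ch\LL_c^{\otimes n}+b\,p_{\lambda_2}\pmod{q^u}$.
\end{lem}

\begin{proof}
The weight $\lambda_1$ is determined by $\Delta_{\lambda_1}$. The terms of \eqref{jantzen} with $ml=\Delta_{\lambda_1}$ have $m=u$. They are the $\chi_{l\beta}$ with $(l,{\rm ht}\,\beta)=(2,22)$, $(2,12)$ and $(3,17)$, respectively. There are two, two and four roots of these heights. Exactly one of them satisfies \eqref{regular}; in simple root coordinates it is
$$(2,2,3,5,4,3,2,1),\qquad(1,1,2,3,2,2,1),\qquad(1,2,2,4,3,2,2,1).$$
So the coefficient of $p_{\lambda_1}$ in $J_\kappa$ is $\pm1$. Its coefficients in the series $\ch H(\mathcal J^i)/\ch W^k$ are nonnegative integers and do not increase with $i$. Hence the first of them is $1$, and for some integer $b$
$$\ch U\equiv(1-p_{\lambda_1}+(1+b)p_{\lambda_2})\ch W^k\pmod{q^u}.$$
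Modulo $q^u$ the series $1-p_{\lambda_1}+p_{\lambda_2}$ equals, respectively,
\begin{gather*}
(1-q^2)^5(1-q^3)^{15}(1-q^4)^{30},\qquad(1-q^2)^3(1-q^3)^7(1-q^4)^{15},\\
(1-q^3)(1-q^4)^6(1-q^5)^9(1-q^6)^{15}.
\end{gather*}
The claim now follows from \eqref{weyl}.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
By Proposition \ref{simple}, $U=W_k(\g,f)$. In every row $\dim U_2=n$.

We first determine the action of $\Gamma=A(f)\cong S_n$ on $U_2$, which is a quotient of $W^k_2\cong\g^f\cap\g_{-1}$. Let $g\in\Gamma$. Since $f$ is distinguished, $\g^g$ is semisimple and $f$ is distinguished in it. So the diagram of $\g^g$ arises from the affine diagram by deleting a node whose mark is the order of $g$.

For an $n$-cycle we obtain, in the five rows,
$$A_2,\qquad A_3+A_1,\qquad 2A_4,\qquad A_5+A_2,\qquad A_8 .$$
For a $3$-cycle in row (b) we obtain $2A_2$. In row (e) the alternative $E_6+A_2$ is excluded: its distinguished elements have Dynkin indices $160,88,40$, whereas $2(x|x)=120$. In type $A$ distinguished elements are principal. So each of these $g$ fixes a subspace of $U_2$ of dimension at most $2$.

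For $n=3,5$ it follows that an $n$-cycle acts nontrivially on the $(n-1)$-dimensional module $U_2/\CC\omega$. This module is then irreducible and faithful. For $n=4$, suppose that $U_2^\Gamma\neq\CC\omega$. Then $U_2/U_2^\Gamma$ is a two-dimensional representation of $S_4$ in which neither a $3$-cycle nor a $4$-cycle fixes a nonzero vector, and there is no such representation. Thus $U_2^\Gamma=\CC\omega$ in all rows.

Next we show that $b=0$ in Lemma \ref{low}. In rows (c) and (d), injectivity of $\partial:U_2\to U_3$ gives $b\ge0$. Strong generation gives
$$\dim U_4\le\tbinom{n+1}{2}+\dim U_3+d_3-d_4 .$$
This reads $35b\le15$ in row (c) and $13b\le8$ in row (d), so $b=0$. In row (e) we already know that $\dim U_3=3$, so Lemma \ref{recog} provides $\iota$. It is injective in weights $\le5$, hence bijective in weights $\le4$. Its cokernel in weight $5$ has dimension $6b$ and is spanned by $d_4-d_5=3$ generators. Again $b=0$.

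In every row we now have $\ch U\equiv\ch\LL_c^{\otimes n}\pmod{q^u}$, and Lemma \ref{recog} gives $U\cong\LL_c^{\otimes n}$. For $n=4$ the image of $\Gamma$ is transitive on the factors and contains an element of order $3$. Its order is divisible by $12$, so the action is faithful in this case too. \qed

\section{The orbifolds $(\LL_c^{\otimes n})^{S_n}$}

We now take $(\g,f',k')$ from \eqref{table} and drop the primes. Let $E=E_\tau$ be the module of dimension $7$ for $\g_2$, the module of dimension $26$ for $\mathfrak f_4$, and the adjoint module otherwise. Then
\begin{equation}\label{square}
E\otimes E=E_0\oplus E_\tau\oplus E_\mu\oplus E_{\mu'}\oplus E_{2\tau},
\end{equation}
with $\mu'$ absent for $\g_2$. The exterior square is $E_\mu\oplus E_{\mu'}$ for $\mathfrak f_4$, and $E_\tau\oplus E_\mu$ otherwise. In the table each weight $\lambda$ is followed by $\Delta_\lambda$.
$$\begin{array}{c|c|c|l|l|l|l}
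&\kappa&x&h_{\varpi_1},h_{\varpi_2},\dots&\tau&\mu&\mu'\\ \hline
(a)&\frac25&\rho^\vee&2,5&\varpi_1,\,5&\varpi_2,\,10&\\
(b)&\frac35&\rho^\vee&4,9,5,2&\varpi_4,\,10&\varpi_3,\,20&\varpi_1,\,15\\
(c)&\frac65&\rho-\varpi_4&4,7,\frac{32}{3},20,14,9,5,2&\varpi_8,\,25&\varpi_7,\,50&\varpi_1,\,40\\
(d)&\frac65&\rho-\varpi_4&2,\frac{27}{8},5,9,\frac{47}{8},\frac{10}{3},\frac{11}{8}&\varpi_1,\,15&\varpi_3,\,30&\varpi_6,\,\frac{70}{3}\\
(e)&\frac{10}{7}&\rho-\varpi_4-\varpi_6&\frac{18}{5},\frac{32}{5},\frac{48}{5},18,13,9,5,2&\varpi_8,\,21&\varpi_7,\,42&\varpi_1,\,\frac{168}{5}
\end{array}$$

Let $\Lambda$ be the set of dominant weights $\lambda$ in the root lattice with $\Delta_\lambda\in\ZZ$. By \eqref{add}, its elements with $h_\lambda\le5$ are given by
\begin{equation}\label{list}
h_0=0,\qquad h_\tau=2,\qquad h_{\mu'}=4\text{ in (b), (c)},\qquad h_{2\varpi_7}=4\text{ in (d)},\qquad h_\mu=5 .
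\end{equation}
Along this list $\Delta_\lambda$ increases. So for $\lambda$ in the list, every other composition factor $L(\nu)$ of $V(\lambda)$ has $h_\nu>h_\lambda$. Hence $H(L(\lambda))$ is nonzero with lowest weight $h_\lambda$. In particular $H(L_k)=W_k(\g,f)$.

The generators of $W^k$ of weight at most $6$ have weights $2,6$ in rows (a)--(c), weights $2,4,6,6$ in row (d), and weights $2,4,6$ in row (e). The largest spins in $E$ are $3$; $8,4$; $23,19$; $13,11,9$; and $19,17,14$ in the five rows. Thus, modulo $q^6$,
\begin{equation}\label{dims}
\begin{array}{c|l|l}
&\ch W^k&\ch H(V(\tau))\\ \hline
(a),(b),(c)&1+q^2+q^3+2q^4+2q^5&q^2+q^3+2q^4+3q^5\\
(d),(e)&1+q^2+q^3+3q^4+3q^5&q^2+q^3+3q^4+4q^5
\end{array}
\end{equation}

\begin{lem}\label{nolink}
Let $\lambda\in\{0,\tau\}$, and let $\nu\ne\lambda$ occur in \eqref{square}. Then $L(\nu)$ is not a composition factor of $V(\lambda)$.
\end{lem}

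\begin{proof}
We may assume that $\nu\in\Lambda$ and $\Delta_\nu>\Delta_\lambda$. For a $\ZZ_{\ge0}$-graded Virasoro module $M$ and $j\ge2$, put $\delta_j(M)=\dim M_j-\dim M_{j-1}$. This is additive in $M$. It is nonnegative, because $L(-1)$ is injective in positive weights.

The module $H(L(\lambda))$ has the irreducible Virasoro module $L_{Vir}(nc,h_\lambda)$ as a subquotient. Since $nc\notin\{0,-\frac{22}{5},-\frac{44}{5}\}$, the Kac determinant shows that the character of the latter is given modulo $q^6$ by the first line of \eqref{dims}. By \eqref{list} and \eqref{dims}, this subquotient has the same value of $\delta_{h_\nu}$ as $H(V(\lambda))$. But a factor $L(\nu)$ would add $\delta_{h_\nu}(H(L(\nu)))>0$.
\end{proof}

\subsection{A rigid module}
By \cite{H}, the $C_1$-cofinite grading-restricted generalized modules of any vertex operator algebra form a braided tensor category with twist $e^{2\pi iL(0)}$. The product $\boxtimes$ represents intertwining operators. The associator identifies products of intertwining operators with their iterates, and the braiding is given by skew-symmetry.

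Let $\mathcal C$ be this category for $L_k$. Its objects are the finitely generated grading-restricted generalized modules. We do not assume that $\mathcal C$ is abelian or rigid. Writing $\bar M=M/C_1M$, we have $\dim\overline{M\boxtimes N}\le\dim\bar M\cdot\dim\bar N$ \cite{Mi}.

Since $\Delta_\lambda>0$ for $\lambda\ne0$, the space $\Hom(L_k,M)$ is the weight zero space of $M$. So the unit $L_k$ is projective, that is, morphisms from it lift along surjections. As $\boxtimes$ preserves surjections, every rigid object is projective too.

The next lemma detects rigidity by a connection coefficient of the Knizhnik--Zamolodchikov (KZ) equation, following Kazhdan and Lusztig \cite{KL}.

\begin{lem}\label{rigid}
The module $X=L(\tau)$ belongs to $\mathcal C$. It is rigid and self-dual, of dimension $n-1$, and there is a surjection $X\boxtimes X\to X$.
\end{lem}

\begin{proof}
We let $\kappa$ vary near its value $\kappa_0$ in the table. Let $\lambda\in\{0,\tau\}$. For $\kappa\notin\mathbb Q$, a fixed nonzero $\g$-map $\Phi_0:E\otimes E\to E_\lambda$ extends uniquely to an intertwining operator $\Phi$ from $V(\tau)\times V(\tau)$ to $V(\lambda)$. Its components $\Phi_m:E\otimes E\to V(\lambda)$ of degree $m$ are rational in $\kappa$, and they satisfy
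$$a_{(j)}\Phi_m(v\otimes v')=\Phi_{m-j}(av\otimes v')\qquad(a\in\g,\ j\ge1).$$
Suppose that some $\Phi_m$ has a pole at $\kappa_0$, and take $m$ minimal. Its leading Laurent coefficient is a nonzero $\g$-map from $E\otimes E$ to singular vectors of positive degree. This contradicts Lemma \ref{nolink}. So $\Phi$ specializes to $\kappa_0$.

The specialization gives the unique three-point block on $V(\tau)\otimes V(\tau)\otimes V(\lambda)$, and shows that it vanishes on the maximal submodule of $V(\lambda)$. For $\lambda=0$ this block consists of the matrix coefficients of $V^k$ acting on $X$. So $X$ is an $L_k$-module, and we obtain a surjection ${\rm ev}:X\boxtimes X\to L_k$. For $\lambda=\tau$ the block is symmetric up to scalars. It therefore factors through $X$ in each argument, which gives $X\boxtimes X\to X$.

Let $s$ be the section of ${\rm ev}$. It is unique, because $X\boxtimes X$ has a one-dimensional weight zero space. The composite $({\rm id}\boxtimes{\rm ev})(s\boxtimes{\rm id})$ is a scalar $F\in\End X$. To compute it, take $\lambda=0$ and $v_0,\dots,v_3\in E$, and consider
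$$\psi_\kappa(z)=\big\langle v_0,\ e^{L(-1)}Y(\Phi(v_2,z)v_3,-1)v_1\big\rangle .$$
We rewrite this product of intertwining operators as an iterate and extract the weight zero space of $X\boxtimes X$. At $\kappa=\kappa_0$ this gives
\begin{equation}\label{limit}
\lim_{z\to1}(1-z)^{2\Delta_\tau}\psi_\kappa(z)=F\,\langle v_1,v_2\rangle\langle v_0,v_3\rangle .
\end{equation}

The series $\psi_\kappa$ solves the KZ equation, which has regular singularities, and its coefficients are holomorphic at $\kappa_0$. So the solution depends holomorphically on $\kappa$ near $\kappa_0$. The exponent $-2\Delta_\tau$ at $z=1$ is simple and has smaller real part than all the others. Hence the limit in \eqref{limit} is holomorphic in $\kappa$ as well.

For $\kappa\notin\mathbb Q$ this limit is the corresponding entry of Drinfeld's associator. By the equivalence with quantum group modules \cite{KL}, that entry is the inverse of the quantum dimension $\chi_\tau(e^{2\pi i\rho/\kappa})$. Summing over the weights of $E$ at $\kappa_0$, we find the values $2,3,4,2,2$ in the five rows. Thus $F=1/(n-1)$.

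The other zigzag composite has the same value, by the symmetry $z\mapsto1-z$. So ${\rm ev}$ and $(n-1)s$ make $X$ rigid and self-dual. The form on $E$ is symmetric and $\Delta_\tau\in\ZZ$, so the twist of $X$ is trivial and the braiding fixes ${\rm ev}$. Hence $\dim X=n-1$.
\end{proof}

\subsection{The symmetric group}
Let $\mathcal S\subset\mathcal C$ consist of the direct summands of finite direct sums of tensor powers of $X$. It is a ribbon category. In the next proof, the growth argument is the symmetric case of one in \cite{EP}. The quartic relation is the one that characterizes Deligne's category ${\rm Rep}\,S_t$ in \cite{MoPS}.

\begin{prop}\label{sym}
The braided category $\mathcal S$ is equivalent to ${\rm Rep}\,S_n$, with $X$ corresponding to the standard representation. Its simple objects are irreducible modules $L(\lambda)$ with $\lambda\in\Lambda$.
\end{prop}

\begin{proof}
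Let $T\in\mathcal S$, and let $P\subset T$ be a nonzero finitely generated submodule. The evaluation $T^*\boxtimes P\to L_k$ is nonzero, so it is onto and has a section. By rigidity this means:
\begin{equation}\label{trace}
\text{some endomorphism of $T$ with image in $P$ has trace }1 .
\end{equation}
In particular, if $\End T=\CC$, then $T$ is irreducible and $\dim T\ne0$.

{\em The braiding is symmetric.} The $\g$-module $\overline{X\boxtimes X}$ is a quotient of $E\otimes E$. By skew-symmetry, the braiding $\sigma$ acts on a constituent $E_\nu$ by $\pm e^{\pi i(\Delta_\nu-2\Delta_\tau)}$, with the minus sign on $\Lambda^2E$. In the order of \eqref{square} these numbers are
$$1,\qquad 1,\qquad -1,\qquad \eta,\qquad \zeta .$$
Here $\zeta=e^{5\pi i/3}$ in rows (a)--(d) and $\zeta=e^{7\pi i/5}$ in row (e). Further, $\eta=1$ in rows (b), (c) and $\eta=-\zeta^{-1}$ in rows (d), (e).

The projective objects $L_k$ and $X$ split off from $X\boxtimes X$. We decompose the kernel of $X\boxtimes X\to L_k\oplus X$ into generalized eigenspaces of $\sigma$ and obtain
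$$X\boxtimes X=L_k\oplus X\oplus T_{-1}\oplus T_\eta\oplus T_\zeta ,$$
with $T_\eta=0$ in row (a). Each of the last three summands is zero or a highest weight module. By \eqref{trace}, it is zero if and only if its dimension is zero.

Denote these dimensions by $t_{-1},t_\eta,t_\zeta$, and put $d=n-1$. The twist of $X$ is trivial, so $\tr\sigma^{\pm1}=d$. Therefore
$$d^2=1+d+t_{-1}+t_\eta+t_\zeta,\qquad 0=1-t_{-1}+\eta^{\pm1}t_\eta+\zeta^{\pm1}t_\zeta .$$
In rows (a)--(c), subtracting the last two equations gives $t_\zeta=0$. In rows (d), (e) it gives $t_\eta+t_\zeta=0$. There $d=2$, so $t_{-1}=1$, and then $(\zeta+\zeta^{-1})t_\zeta=0$. In all rows we conclude that $\sigma^2=1$. Thus $\mathcal S$ is symmetric with trivial twist, and $X\boxtimes X$ is a sum of at most four distinct irreducible modules.

{\em The category is semisimple.} For $T\in\mathcal S$, the space
$$\End(T^{\boxtimes m})=\Hom((T\boxtimes T^*)^{\boxtimes m},L_k)$$
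embeds in the dual of a $C_1$-quotient. Its dimension therefore grows at most exponentially in $m$.

Suppose that a nilpotent $a\in\End T$ has nonzero trace. Replacing $a$ by a power, we may assume that $\tr a^j=0$ for all $j\ge2$. For $w\in S_m$ we then have $\tr(w\circ a^{\boxtimes m})=\delta_{w,1}(\tr a)^m$. So the $m!$ permutations are linearly independent, which contradicts the growth bound. Hence an endomorphism of an indecomposable $T$ with nonzero trace is invertible. By \eqref{trace}, such a $T$ is irreducible. Its highest weight lies in $\Lambda$, since $\tau$ is in the root lattice and the twist is trivial.

{\em The group.} We have shown that $\mathcal S$ is a semisimple rigid symmetric tensor category in which lengths of tensor powers grow at most exponentially. By Deligne's theorem \cite{De}, it is a category of representations of a supergroup $\Gamma$. Let $N$ be the superspace underlying $X$. It has superdimension $d$, a nondegenerate symmetric form, and a surjective commutative product. The cubic form $(v_1v_2,v_3)$ is symmetric, because it spans $\Hom(X^{\boxtimes3},L_k)$. Koszul signs are understood in all formulas.

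The $S_4$-module $\Hom(X^{\boxtimes4},L_k)$ has dimension at most $4$. The three pairings in it are linearly independent, since their Gram matrix has $d^2$ on the diagonal and $d$ elsewhere. The differences of the three forms of type $(v_1v_2,v_3v_4)$ span either $0$ or an irreducible two-dimensional $S_4$-module. So they lie in the span of the pairings. By antisymmetry in $v_1,v_3$, there is a scalar $\gamma$ with
$$(v_1v_2,v_3v_4)-(v_2v_3,v_1v_4)=\gamma\big((v_2,v_3)(v_1,v_4)-(v_1,v_2)(v_3,v_4)\big).$$
This says that $\mathcal B=\CC1\oplus N$ is a commutative associative superalgebra under $v*v'=\gamma(v,v')1+vv'$.

The supertrace of multiplication equals $n$ on $1$, and by invariance it vanishes on $N$. If $\gamma=0$, then $N$ is an ideal with $N^2=N$. It then has a unit, of supertrace $d\neq0$, which is impossible. So $\gamma\ne0$, and the supertrace form of $\mathcal B$ is nondegenerate. Hence $\mathcal B$ has no nilpotent elements, so it is purely even and isomorphic to $\CC^n$.

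Thus $\Gamma$ is a subgroup of $S_n$. It acts irreducibly on the standard representation $N$, which settles $n=3$. For $n=4,5$, the four $S_n$-constituents of $N\otimes N$ remain irreducible and distinct under $\Gamma$. Their dimensions are $1,2,3,3$ and $1,4,5,6$, respectively. The sum of the squares exceeds $n!/2$, so $\Gamma=S_n$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
The algebra of functions on $S_n$ is a commutative algebra in $\mathcal S$ with trivial twist, and it contains the unit object once. By \cite{HKL}, such an algebra is a vertex operator algebra extension $A\supset L_k$. Right translations act by automorphisms, and
$$A=\bigoplus_{\pi\in{\rm Irr}\,S_n}L(\lambda_\pi)\otimes\pi,\qquad A^{S_n}=L_k .$$
The weights $\lambda_\pi\in\Lambda$ are distinct, and $\lambda_N=\tau$. For the algebra of functions on a finite group, the map $a\otimes b\mapsto(a\cdot gb)_g$ is bijective. So $A\boxtimes A\to A^{\oplus S_n}$ is onto, which is the spanning assumption of Proposition \ref{galois}.

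Let $U=H(A)$, so that $U^{S_n}=H(L_k)=W_k(\g,f)$. By \eqref{list}, only the trivial and the standard representation contribute to $U$ in weights $\le3$. By \eqref{dims},
$$U_0=\CC\vac,\qquad U_1=0,\qquad U_2\cong\CC\omega\oplus N,\qquad\dim U_3=n .$$
Proposition \ref{galois} shows that $U$ is simple. Lemma \ref{recog} gives a map $\iota:\V_c^{\otimes n}\to U$, and $S_n$ permutes the $n$ Virasoro vectors faithfully. It remains to show that $\iota$ is not injective in weight $u-1$. We compare invariants.

For $u=5$ the weight $4$ space of $(\V_c^{\otimes n})^{S_n}$ has dimension $3$. In rows (a)--(c) we have $\dim U_4^{S_n}\le2$ by \eqref{dims}. In row (d), the only weight in $\Lambda$ with $\Delta_\lambda=25$ is $2\varpi_7$. The terms of \eqref{jantzen} with $ml=25$ are the $\chi_{5\alpha_i}$ for the simple roots $\alpha_i$, and only $\alpha_5$ satisfies \eqref{regular}. So $H(\mathcal J^1)$ is nonzero in weight $h_{2\varpi_7}=4$, and again $\dim U_4^{S_n}\le2$.

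In row (e) the weight $6$ space of $(\V_c^{\otimes3})^{S_3}$ has dimension $8$, whereas $\dim W^k_6=7$.

In all rows Lemma \ref{recog} now gives $U\cong\LL_c^{\otimes n}$. Taking $S_n$-invariants proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{maincor}]
The orbifolds are rational and lisse by \cite{CM} for $n\le4$. For $n=5$ they are lisse by \cite{GS} or \cite{R}, and then rational by \cite{Mc}.

By \cite{BDM}, an irreducible module twisted by a permutation is given by assigning an irreducible $\LL_c$-module to each cycle. Its stabilizer is a product of wreath products $\ZZ_j\wr S_m$ and acts linearly. By \cite{DRX}, the irreducible modules of the orbifold correspond to orbits of such assignments, together with an irreducible representation of the stabilizer. Their number is the coefficient of $t^n$ in
$$\prod_{i,j\ge1}(1-t^{ij})^{-jr}=(1+t+4t^2+8t^3+21t^4+39t^5+\cdots)^r,$$
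where $r=\frac{u-1}{2}$ is the number of irreducible $\LL_c$-modules. This gives the stated numbers.

The weights listed in the corollary are those of the free generators of $W^k(\mathfrak f_4,f_{prin})$ and $W^k(\mathfrak e_8,f_{sub})$.
\end{proof}

\begin{rem}
Rows (a) and (d) give isomorphisms between $W$-algebras of different Lie algebras, for example $W_{-\frac{84}{5}}(\mathfrak e_7,f_{sub})\cong W_{-\frac{18}{5}}(\g_2,f_{prin})$. We do not claim that \eqref{table} lists all coincidences with $n\ge3$, nor that the generating sets in Corollary \ref{maincor} are minimal.
\end{rem}

\begin{thebibliography}{ADFLM}

\bibitem{Ar} T. Arakawa, {\em Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015), 11605--11666.

\bibitem{ACK} T. Arakawa, T. Creutzig and K. Kawasetsu, {\em On lisse non-admissible minimal and principal $W$-algebras}, arXiv:2408.04584.

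\bibitem{ADFLM} T. Arakawa, X. Dai, J. Fasquel, B. Li and A. Moreau, {\em On some simple orbifold affine VOAs at non-admissible level arising from rank one 4D SCFTs}, arXiv:2403.04472.

\bibitem{AE} T. Arakawa and J. van Ekeren, {\em Rationality and fusion rules of exceptional $W$-algebras}, arXiv:1905.11473.

\bibitem{AEM} T. Arakawa, J. van Ekeren and A. Moreau, {\em Singularities of nilpotent Slodowy slices and collapsing levels of $W$-algebras}, arXiv:2102.13462.

\bibitem{BDM} K. Barron, C. Dong and G. Mason, {\em Twisted sectors for tensor product vertex operator algebras associated to permutation groups}, Comm. Math. Phys. 227 (2002), 349--384.

\bibitem{CM} S. Carnahan and M. Miyamoto, {\em Regularity of fixed-point vertex operator subalgebras}, arXiv:1603.05645.

\bibitem{Coll} D. Collingwood and W. McGovern, {\em Nilpotent Orbits in Semisimple Lie Algebras}, 1993.

\bibitem{De} P. Deligne, {\em Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002), 227--248.

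\bibitem{DM} C. Dong and G. Mason, {\em On quantum Galois theory}, Duke Math. J. 86 (1997), 305--321.

\bibitem{DRX} C. Dong, L. Ren and F. Xu, {\em On orbifold theory}, Adv. Math. 321 (2017), 1--30.

\bibitem{EP} P. Etingof and D. Penneys, {\em Rigidity of non-negligible objects of moderate growth in semisimple braided categories}, preprint (2024).

\bibitem{F} J. Fasquel, PhD thesis, 2022.

\bibitem{GK} M. Gorelik and V. Kac, {\em On simplicity of vacuum modules}, Adv. Math. 211 (2007), 621--677.

\bibitem{GS} Y. Gu and J. Sun, {\em $C_2$-cofiniteness of permutation orbifolds I: relative $C_1$ descent}, arXiv:2611.06201.

\bibitem{H} Y.-Z. Huang, {\em $C_1$-cofiniteness and vertex tensor categories}, preprint (2025).

\bibitem{HKL} Y.-Z. Huang, A. Kirillov Jr. and J. Lepowsky, {\em Braided tensor categories and extensions of vertex operator algebras}, Comm. Math. Phys. 337 (2015), 1143--1159.

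\bibitem{KRW} V. Kac, S.-S. Roan and M. Wakimoto, {\em Quantum reduction for affine superalgebras}, Comm. Math. Phys. 241 (2003), 307--342.

\bibitem{KW} V. Kac and M. Wakimoto, {\em Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004), 400--458.

\bibitem{KW2} V. Kac and M. Wakimoto, {\em A remark on boundary level admissible representations}, C. R. Math. 355 (2017), 128--132.

\bibitem{KL} D. Kazhdan and G. Lusztig, {\em Tensor structures arising from affine Lie algebras I--IV}, J. Amer. Math. Soc. 6 (1993) and 7 (1994).

\bibitem{La} C. H. Lam, {\em Construction of vertex operator algebras from commutative associative algebras}, Comm. Algebra 24 (1996), 4339--4360.

\bibitem{Mc} R. McRae, {\em Twisted modules and $G$-equivariantization in logarithmic conformal field theory}, Comm. Math. Phys. 383 (2021), 1939--2019.

\bibitem{MPS1} A. Milas, M. Penn and C. Sadowski, {\em Permutation orbifolds of Virasoro vertex algebras and $W$-algebras}, J. Algebra 570 (2021), 267--296.

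\bibitem{MPS2} A. Milas, M. Penn and C. Sadowski, {\em $S_3$-permutation orbifolds of Virasoro vertex algebras}, arXiv:2209.13341.

\bibitem{Mi} M. Miyamoto, {\em $C_1$-cofiniteness and fusion products for vertex operator algebras}, in: Conformal Field Theories and Tensor Categories, Springer, 2014.

\bibitem{MoPS} S. Morrison, E. Peters and N. Snyder, {\em Categories generated by a trivalent vertex}, Selecta Math. 23 (2017), 817--868.

\bibitem{R} A. Riesen, {\em Associated varieties of finite-group orbifolds}, arXiv:2611.03611.

\bibitem{SYZ} P. Shan, W. Yan and Q. Zhao, {\em Associated varieties of simple affine vertex algebras at rational levels}, arXiv:2606.08990.

\bibitem{X} D. Xie, {\em On the representation theory of non-admissible $W$-algebras: Part I}, arXiv:2606.16714.

\end{thebibliography}
\end{document}
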